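\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Almost nonnegative curvature operator and parallel forms]
{Almost nonnegative curvature operator, circle bundles and parallel forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Herrmann, Sebastian and Tuschmann which separates almost nonnegative from nonnegative curvature operator among closed simply connected manifolds. It uses no Ricci flow, no classification theorem and no curvature formulas for bundles.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the difference between manifolds with nonnegative curvature operator (NCO) and those with almost nonnegative curvature operator (ANCO). Its purpose is to give a simple proof of the following result of M.~Herrmann, D.~Sebastian and W.~Tuschmann ([HST13], Theorem~1).

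\noindent{\bf Theorem 1} \thinspace {\it Let $n=7$ or $n\ge 9$. Then infinitely many homotopy types are represented by closed simply connected $n$-manifolds which admit ANCO and carry no metric with nonnegative curvature operator.}

The proof in [HST13] has two parts. First, the curvature tensor of a principal bundle is computed from O'Neill's formulas. This shows that circle bundles over $\CP^1\times\CP^2$ admit ANCO, as also follows from calculations of Sebastian ([Se11]) and J.~Lott ([Lo14]). Second, one uses that each dimension contains only finitely many closed simply connected NCO manifolds. This is the deep step. It rests on the classification of NCO manifolds, and so on holonomy theory, the Ricci flow theorem of C.~B\"ohm and B.~Wilking ([BW08]), and Cartan's list of symmetric spaces. Herrmann's later work [Her14] refers to the same finiteness statement.

Here the second part is reduced to linear algebra by a change of examples. We use circle bundles over $S^2\times S^2\times S^2$ with $b_2=2$ and $b_4=0$. An NCO metric on such a manifold would have two independent parallel $2$-forms whose products all vanish. These forms define two planes which meet in a line, and a closed simply connected manifold has no parallel line field. The only analytic input is Hodge theory with the classical Bochner formula. In the first part, a rescaling of the fibre coordinate takes the place of the curvature computation.

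That rescaling also supplies the geometric half of the other theorem in the introduction of [HST13]. Its topological half is, here as there, a result of M.~Kreck and S.~Stolz ([KS88]).

\noindent{\bf Theorem 2} \thinspace {\it Among closed simply connected ANCO manifolds of dimension $7$, the homeomorphism type does not determine the diffeomorphism type.}

The tools we combine have earlier sources. Unwinding a collapsing circle by rescaling its coordinate is a device from the collapsing theory of J.~Cheeger and M.~Gromov ([CG86]). Turning relations in cohomology into pointwise identities between harmonic forms is the method used by D.~Kotschick and S.~Terzi\'c to obstruct geometric formality (see [Ko01], [KT11], and, for dimensions $6$ and $7$, [Te17]). Our examples are among the bundles studied by M.~Wang and W.~Ziller ([WZ90]), and bundles of this kind are known examples of non-formal manifolds (see [BFMT16]). We have not seen these ideas applied to Theorem~1 before.

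Section~2 recalls the definition of ANCO and the Bochner theorem. Section~3 contains the proofs, and Section~4 adds some remarks and a question.

\section{Preliminaries on the Curvature Operator}

All manifolds are smooth and connected. For a metric $g$ on a closed manifold $M$, let $\lambda(g)$ be the minimum over $M$ of the smallest eigenvalue of the curvature operator on $\Lambda^2TM$.

\noindent{\bf Definition 2.1} \thinspace {\it The metric $g$ has {\rm NCO} if $\lambda(g)\ge0$. The manifold $M$ admits {\rm ANCO} if for every $\varepsilon>0$ it carries a metric $g$ with
\[\lambda(g)\cdot\diam(M,g)^2>-\varepsilon .\]}

A product of unit spheres has NCO, since its curvature operator is the identity on the bivectors of each factor and zero on mixed bivectors.

By the Hodge theorem, every real cohomology class of a closed oriented Riemannian manifold contains exactly one harmonic form. Parallel forms are closed and coclosed, hence harmonic. In particular, {\it a parallel exact form is zero.} We also need the following theorem of S.~Gallot and D.~Meyer ([GM75]; see also [Pe16], Chapter~9), and only for $2$-forms.

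\noindent{\bf Fact 2.2} \thinspace {\it On a closed oriented Riemannian manifold with NCO, every harmonic form is parallel.}

Indeed, for a harmonic form $\omega$ the integrated Bochner formula reads
\[0=\int_M\Big(|\nabla\omega|^2+\sum_i\lambda_i\,|\Xi_i\cdot\omega|^2\Big).\]
Here the $\lambda_i$ are the eigenvalues of the curvature operator, and the $\Xi_i$ form a corresponding orthonormal eigenbasis of $\Lambda^2T_pM\cong\mathfrak{so}(T_pM)$, acting on forms as derivations.

\section{Curvature Operator and Circle Bundles}

Theorem~1 rests on a construction and an obstruction. The construction is the circle case of [HST13], Theorem~3.2, which we prove directly.

\noindent{\bf Proposition 3.1} \thinspace {\it Let $\pi:P\to B$ be a principal circle bundle. If $B$ admits ANCO, then so does $P$.}

\noindent{\bf Main Proposition 3.2} \thinspace {\it Let $M$ be closed and simply connected. Suppose that there are linearly independent classes $x,y\in H^2(M;\R)$ with
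\[x^2=xy=y^2=0 .\]
Then $M$ carries no metric with NCO.}

\begin{proof}[Proof of Proposition 3.1]
Write $S^1=\R/\Z$. Fix a metric $g$ on $B$ and a connection form $\gamma$ on $P$. As in [FY92] and [HST13], consider the metrics
\[g^t=\pi^*g+t^2\gamma^2,\qquad t>0 .\]
Over a trivializing open set $U\subset B$ we have $\gamma=d\theta+A$, where $A$ is a $1$-form on $U$. Substitute $\theta=s/t$. This pulls $g^t$ back to the metric
\[h^t=g+(ds+tA)^2\]
on the covering space $U\times\R$ of $U\times S^1$.

The family $h^t$ is invariant under translations in $s$, and it extends smoothly to $t=0$, where it is the product metric $g+ds^2$. Curvature depends continuously on a metric and its first two derivatives. So, as $t\to0$, the eigenvalues of the curvature operator of $h^t$ converge to those of the product, uniformly on $K\times\R$ for each compact $K\subset U$. The eigenvalues of the product are those of $g$ together with zero. As finitely many such sets $K$ cover $B$, we obtain
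\[\lim_{t\to0}\lambda(g^t)=\min\{\lambda(g),0\}.\]
Any two points of $P$ are joined by a horizontal lift of a shortest geodesic followed by an arc in a fibre, so $\diam(P,g^t)\le\diam(B,g)+t$. Hence, if $g$ satisfies the inequality of Definition~2.1 for a given $\varepsilon$, then so does $g^t$ for small $t$.
\end{proof}

\begin{proof}[Proof of Proposition 3.2]
Suppose that $M$ has a metric with NCO. By Fact~2.2, the harmonic representatives $\omega$ and $\eta$ of $x$ and $y$ are parallel. In particular, they are linearly independent at every point. Their products are parallel and exact, so
\[\omega\wedge\omega=\omega\wedge\eta=\eta\wedge\eta=0 .\]
A $2$-form with vanishing square is decomposable. At each point $p$ we can therefore write $\omega=\alpha_1\wedge\alpha_2$ and $\eta=\beta_1\wedge\beta_2$. Consider in $T_p^*M$ the planes
\begin{align*}
E&=\operatorname{span}(\alpha_1,\alpha_2)=\{\omega(v,\cdot):v\in T_pM\},\\
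F&=\operatorname{span}(\beta_1,\beta_2)=\{\eta(v,\cdot):v\in T_pM\}.
\end{align*}
They are distinct because $\omega$ and $\eta$ are not proportional. They intersect nontrivially because $\omega\wedge\eta=0$. Both are preserved by parallel transport, so $L=E\cap F$ is a parallel line subbundle of $T^*M$.

Since $M$ is simply connected, $L$ has a section $\xi$ of unit length. Each derivative $\nabla_v\xi$ lies in $L$ and is orthogonal to $\xi$, so $\xi$ is parallel. Thus $\xi$ is closed, and hence $\xi=df$ for some function $f$. But $df$ vanishes at a maximum of $f$, which contradicts $|\xi|=1$.
\end{proof}

It remains to exhibit manifolds to which both propositions apply.

\begin{proof}[Proof of Theorem 1]
Let $B=S^2\times S^2\times S^2$, so that
\[H^*(B;\Z)=\Z[a,b,c]/(a^2,b^2,c^2)\]
with $a,b,c$ of degree two. For each integer $k\ge1$, let $M_k$ be the total space of the principal circle bundle over $B$ with Euler class
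\[e=a+b+kc .\]
The group $\pi_1(M_k)$ is generated by a fibre. Over the first factor of $B$ the bundle restricts to the Hopf bundle $S^3\to S^2$, where the fibre is null-homotopic. So $M_k$ is a closed simply connected $7$-manifold.

Since $B$ has no cohomology in odd degrees, the Gysin sequence gives
\[H^{2j}(M_k;\Z)\cong H^{2j}(B;\Z)\big/\,e\cdot H^{2j-2}(B;\Z).\]
Thus $H^2(M_k;\Z)\cong\Z^2$, and $H^4(M_k;\Z)$ is the quotient of the free abelian group on $ab,ac,bc$ by the elements
\[ea=ab+k\,ac,\qquad eb=ab+k\,bc,\qquad ec=ac+bc .\]
Eliminating $ab$ and $bc$ leaves the single relation $2k\,ac=0$. Hence
\[H^4(M_k;\Z)\cong\Z/2k .\]

Put $X_k=M_k$ if $n=7$, and $X_k=M_k\times S^m$ with $m=n-7\ge2$ if $n\ge9$. Then $X_k$ is a closed simply connected $n$-manifold. It is a principal circle bundle over a product of spheres, so it admits ANCO by Proposition~3.1.

A basis of $H^2(M_k;\R)$ pulls back to two independent classes $x,y$ on $X_k$. They satisfy $x^2=xy=y^2=0$, because $H^4(M_k;\R)=0$. By Proposition~3.2, $X_k$ carries no metric with NCO.

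Finally, $H^4(M_k\times S^m;\Z)\cong H^4(M_k;\Z)\oplus H^{4-m}(M_k;\Z)$, and the second summand is torsion-free since $4-m\le2$. So in all cases the torsion subgroup of $H^4(X_k;\Z)$ has order $2k$, and no two of the $X_k$ are homotopy equivalent.
\end{proof}

\begin{proof}[Proof of Theorem 2]
We argue as in [HST13]. By [KS88], there are two principal circle bundles over $\CP^1\times\CP^2$ whose total spaces are simply connected and homeomorphic, but not diffeomorphic. The base is a compact symmetric space and thus has NCO. Both total spaces therefore admit ANCO by Proposition~3.1.
\end{proof}

\section{Further Remarks and Open Questions}

Nothing in this section is needed for the proofs above.

\noindent{\bf Remark 4.1} \thinspace
A principal torus bundle is an iterated principal circle bundle, so Proposition~3.1 extends to torus bundles. The criterion for nonabelian structure groups in [HST13], Theorem~3.1, is a separate result, which we neither use nor reprove.

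\noindent{\bf Remark 4.2} \thinspace
With de Rham's decomposition theorem as an additional tool, one can also obtain Theorem~1 from the original examples without any classification. Let $P$ be the circle bundle over $\CP^1\times\CP^2$ with Euler class $k\alpha+l\beta$, where $\alpha,\beta$ generate the second cohomology of the respective factors, $k,l$ are coprime, and $|l|\ge2$. By the Gysin sequence, $H^2(P;\Z)$ is generated by one class $x$, and $H^4(P;\Z)\cong\Z/l^2$ is generated by $x^2$.

Suppose that $P$, or $P\times S^m$ with $m\ge2$, has a metric with NCO. As above, the harmonic form $\omega$ representing $x$ is parallel and decomposable. By de Rham's theorem the manifold is a product $\Sigma^2\times N$ with $TN=\ker\omega$. The restriction of $x$ to $N$ is a torsion class, and hence zero because $N$ is simply connected. So $x$ is pulled back from the surface $\Sigma$. This gives $x^2=0$ in integral cohomology, a contradiction.

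\noindent{\bf Remark 4.3} \thinspace
In [HST13], Remark~4.7, the two classes of simply connected manifolds are expected to differ in all dimensions $n\ge4$. The examples above do not reach $n=4,5,6,8$. The introduction of [Her14] attributes a six-dimensional family to [HST13], but no such family appears in the arXiv version of that paper, whose statements and numbering we follow.

The manifolds $M_k$ show that the restriction on cup products in Proposition~3.2 does not persist for ANCO manifolds. This leads us to ask:

\noindent{\bf Question 4.4} \thinspace {\it Does ANCO impose any restriction on the cup product of a closed simply connected manifold which almost nonnegative sectional curvature does not impose?}

\small
\begin{thebibliography}{BFMT16}

\bibitem[BFMT16]{BFMT16}
Biswas, I.; Fern\'andez, M.; Mu\~noz, V.; Tralle, A. {\it On formality of Sasakian manifolds.} J. Topol. 9 (2016), 161--180.

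\bibitem[BW08]{BW08}
B\"ohm, C.; Wilking, B. {\it Manifolds with positive curvature operators are space forms.} Ann. of Math. (2) 167 (2008), 1079--1097.

\bibitem[CG86]{CG86}
Cheeger, J.; Gromov, M. {\it Collapsing Riemannian manifolds while keeping their curvature bounded. I.} J. Differential Geom. 23 (1986), 309--346.

\bibitem[FY92]{FY92}
Fukaya, K.; Yamaguchi, T. {\it The fundamental groups of almost nonnegatively curved manifolds.} Ann. of Math. (2) 136 (1992), 253--333.

\bibitem[GM75]{GM75}
Gallot, S.; Meyer, D. {\it Op\'erateur de courbure et laplacien des formes diff\'erentielles d'une vari\'et\'e riemannienne.} J. Math. Pures Appl. (9) 54 (1975), 259--284.

\bibitem[Her14]{Her14}
Herrmann, M. {\it Homogeneous spaces, curvature and cohomology.} arXiv:1411.1960.

\bibitem[HST13]{HST13}
Herrmann, M.; Sebastian, D.; Tuschmann, W. {\it Manifolds with almost nonnegative curvature operator and principal bundles.} Ann. Global Anal. Geom. 44 (2013), 391--399; arXiv:1204.6676.

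\bibitem[Ko01]{Ko01}
Kotschick, D. {\it On products of harmonic forms.} Duke Math. J. 107 (2001), 521--531.

\bibitem[KS88]{KS88}
Kreck, M.; Stolz, S. {\it A diffeomorphism classification of 7-dimensional homogeneous Einstein manifolds with $SU(3)\times SU(2)\times U(1)$-symmetry.} Ann. of Math. (2) 127 (1988), 373--388.

\bibitem[KT11]{KT11}
Kotschick, D.; Terzi\'c, S. {\it Geometric formality of homogeneous spaces and of biquotients.} Pacific J. Math. 249 (2011), 157--176.

\bibitem[Lo14]{Lo14}
Lott, J. {\it Collapsing with a lower bound on the curvature operator.} Adv. Math. 256 (2014), 291--317; arXiv:1204.6677.

\bibitem[Pe16]{Pe16}
Petersen, P. {\it Riemannian geometry.} Third edition. Graduate Texts in Mathematics, 171. Springer, 2016.

\bibitem[Se11]{Se11}
Sebastian, D. {\it Konstruktionen von Mannigfaltigkeiten mit fast nichtnegativem Kr\"ummungsoperator.} Dissertation, Karlsruher Institut f\"ur Technologie, 2011.

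\bibitem[Te17]{Te17}
Terzi\'c, S. {\it On geometric formality of rationally elliptic manifolds in dimensions $6$ and $7$.} arXiv:1701.04479.

\bibitem[WZ90]{WZ90}
Wang, M.; Ziller, W. {\it Einstein metrics on principal torus bundles.} J. Differential Geom. 31 (1990), 215--248.

\end{thebibliography}

\end{document}
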